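\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{From Online to Offline Selection of an Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The longest increasing subsequence of a Poisson sample of mean size $\nu$ has about $2\sqrt\nu$ terms and Tracy--Widom fluctuations. The best subsequence selected online has about $\sqrt{2\nu}$ terms and normal fluctuations. We solve a family of problems connecting the two, in which the selector may keep competing subsequences but must abandon those that fall $k$ terms behind the longest. The maximum expected length is
$$2\sqrt{k\nu/(k+1)}-d_k\log_+(\nu/k^3)+O(\sqrt k),$$
uniformly in $k$ and $\nu$, with explicit $d_k$. The optimal length is asymptotically normal, with explicit variance, for $k\ll\nu^{1/3}$, and has the Tracy--Widom limit for $k\gg\nu^{1/3}$. The key is a pathwise comparison of every strategy with Hammersley's process of $k$ particles on a circle.
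\end{abstract}

\section{Introduction}

Let independent marks, uniform on $[0,1]$, arrive at the times of a Poisson process of rate $\nu$ on $[0,1]$. There are two classical ways to extract a long increasing subsequence from these data.

In the {\it online} problem of Samuels and Steele \cite{SS}, each mark is accepted or rejected for good on arrival. The maximum expected length is asymptotic to $\sqrt{2\nu}$, which is also an upper bound \cite{BR,G}. Bruss and Delbaen \cite{BD} proved that the optimal length is asymptotically normal with variance $\frac13\sqrt{2\nu}$. Gnedin and Seksenbayev found the second term $-\frac1{12}\log\nu$ of the mean \cite{GS1}. They also showed that the subsequence fluctuates about the diagonal as a Brownian bridge on the scale $\nu^{-1/4}$ \cite{GS2}.

In the {\it offline} problem of Ulam and Hammersley, the whole sample is known in advance. The maximum length is about $2\sqrt\nu$, with Tracy--Widom fluctuations of order $\nu^{1/6}$ \cite{BDJ}. The transversal fluctuations are of order $\nu^{-1/6}$ \cite{J,DV}.

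The two sets of results are put side by side in \cite{GS2}, and Arlotto, Nguyen and Steele \cite{ANS} remark how hard it is to see why the online constraint should turn the Tracy--Widom law into the normal law. Our aim is to describe the passage from one to the other.

A longest subsequence can be found without foresight, by patience sorting, if one keeps a competing subsequence of every length. So the online selector is handicapped only by having to commit to a single competitor. This suggests the following problem. The selector holds a nonempty family of increasing subsequences, called {\it candidates}, starting with the empty sequence. An arriving mark may be attached to copies of any candidates that end below it. Candidates may be discarded at any time and cannot be recalled. A nonanticipating strategy has {\it depth} $k$ if the lengths of the retained candidates always differ by less than $k$. Its output $L$ is the length of the longest candidate at the end. Let $F_k(\nu)$ be the supremum of $\E L$ over strategies of depth $k$. Then $k=1$ is the online problem and $k=\infty$ is the offline problem.

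Set
\begin{equation}\label{const}
c_k:=2\sqrt{\frac{k}{k+1}},\qquad w_k:=\frac{2\cdot4\cdots(2k)}{3\cdot5\cdots(2k+1)},\qquad d_k:=\frac{(k+1)w_k}{16}.
\end{equation}
Our main result (Theorem \ref{main}) states that, uniformly in both parameters,
\begin{equation}\label{mean}
F_k(\nu)=c_k\sqrt\nu-d_k\log_+(\nu/k^3)+O(\sqrt k).
\end{equation}
It also states that for $k=o(\nu^{1/3})$ the optimal length is asymptotically normal with variance
\begin{equation}\label{var}
\sigma^2:=\tfrac12\,w_k\,c_k\sqrt\nu,
\end{equation}
while for $k/\nu^{1/3}\to\infty$ it has the Tracy--Widom limit. For $k=1$ we recover the constants $\sqrt2$, $\frac1{12}$ and $\frac13$. The standard deviation is of order $(\nu/k)^{1/4}$. For an explicit near-optimal strategy, Theorem \ref{diff} gives a Brownian bridge limit on the transversal scale $(k/\nu)^{1/4}$. Both scales reach their offline values at $k=\nu^{1/3}$. We do not identify the limit law in the critical window $k\asymp\nu^{1/3}$.

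The mechanism is simple. Wrap a moving acceptance window around a circle. Then every strategy of depth $k$ is dominated by Hammersley's process with $k$ particles on the circle, and one strategy reproduces this process exactly. For $k\ll\nu^{1/3}$ the particle system forgets its state many times over, which produces the normal law. The sharp logarithmic term is more delicate, and needs a stability inequality valid for arbitrary strategies.

We know of no earlier treatment of the case $1<k<\infty$, but several ingredients have precedents.
For $k=1$ our coupling reduces to the knapsack representation used in \cite{GS2}.
The process on a circle and its invariant law are due to Aldous and Diaconis \cite{AD}, and the invariant law in Section \ref{cov} is a version of the two-class measures of \cite{A,FM}.
Diffusion constants for exclusion on a ring were computed by other methods in \cite{DEM,DE}.
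Pairing the state with an independent stationary profile is an idea from the periodic KPZ equation \cite{DGK,GK}.
Transitions at the same exponent occur for offline selection from a strip \cite{DJP} and for periodic TASEP \cite{BL}.
A different online problem with overwriting is studied in \cite{JKM}.

\vskip0.2cm
{\it Notation.} Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ are absolute, so they do not depend on $k$. We write $\log_+x=\max(\log x,0)$. Note that $w_k\asymp k^{-1/2}$ and $d_k\asymp k^{1/2}$.

\section{Selection strategies}

The maps $(t,x)\mapsto(t/\alpha,\alpha x)$ preserve the Poisson law, so only the expected number of observations matters. Until Section \ref{sdiff} we work with a unit-rate Poisson process on $\mathbb R_+\times\mathbb R$, an atom $(t,y)$ being a mark $y$ seen at time $t$. The horizon is $T$, and a {\it feasible} strategy uses only marks from $[0,A]$, where $TA=\nu$.

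\subsection{Lists}

A {\it list strategy} maintains an increasing list whose $j$th entry is the last mark of a subsequence of length $j$. Entries with $j\le0$ are set to $0$. The candidates are the subsequences behind the last $k$ entries, so the {\it state} is
$$\xi=(\ell;\,x_0\le x_1\le\dots\le x_{k-1}),$$
where $x_i$ is entry number $\ell+i$. We call $x_0$ the {\it anchor} and $x_1,\dots,x_{k-1}$ the {\it open} entries. The empty list is the state $(1-k;0,\dots,0)$.

A mark $y<x_0$ is rejected. A mark $y\in(x_0,x_{k-1})$ always {\it replaces} the smallest entry exceeding it. A mark $y>x_{k-1}$ is either rejected or {\it appended}, giving $(\ell+1;x_1,\dots,x_{k-1},y)$. This is the only decision to make. We write $\xi^y$ for the state after replacement or appending, and
$$h_\xi(x):=\max\{\ell+i:x_i\le x\},\qquad h_\xi(x):=-\infty\ \text{ for }x<x_0.$$

\begin{lemma}\label{list}
For every strategy of depth $k$ there is a list strategy whose output is at least as large.
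\end{lemma}
\begin{proof}
Append a mark whenever the given strategy uses it to retain a candidate of record length. The minimum length of its candidates never decreases, so all of them have lengths in $[\ell,\ell+k-1]$. We claim that entry $j$ is at most the last mark of each candidate of length $j$. Indeed, if $y$ is attached to such a candidate, then entry $j$ is below $y$ by induction. Either entry $j$ is the last one and $y$ can be appended, or entry $j+1$ is open and is at most $y$ after the update.
\end{proof}

\subsection{The stationary strategy}

Fix $R>0$ and call $[x_0,x_0+R)$ the {\it window}. The {\it stationary} strategy appends a mark $y>x_{k-1}$ if and only if it lies in the window. It is not feasible.

Write $\xi\preceq\xi'$ if $x_0\le x_0'$ and the open entries of $\xi$ exceeding $x'_0$ are also open entries of $\xi'$, counted with multiplicity. The second condition says that $h_{\xi'}-h_\xi$ is nondecreasing on $[x_0',\infty)$. Clearly $\xi\preceq\xi^y$ when $y$ is appended.

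\begin{lemma}\label{order}
The relation $\xi\preceq\xi'$ persists when the stationary strategy processes the same mark $y$, distinct from the entries, in both states.
\end{lemma}
\begin{proof}
Suppose $\xi$ appends $y$. If $\xi'$ does too, both gain $y$. The new anchors are ordered, because either the open entries of the two states coincide or $x_1\le x_0'$. If $\xi'$ does not append, then $x_{k-1}<y<x'_{k-1}$, and so the new anchor of $\xi$ is at most $x_0'$. In that case either $y<x_0'$, or $\xi'$ gains $y$ and loses an entry exceeding all entries of $\xi$. The inclusion holds either way.

Suppose $\xi$ does not append, so the anchors stay ordered. If $y<x_0'$, then $\xi'$ is unchanged and $\xi$ gains nothing above $x_0'$. If $y>x_0'$ and $\xi$ rejects, an open entry lost by $\xi'$ either exceeds $y>x_{k-1}$ or becomes its anchor. If $y>x_0'$ and $\xi$ replaces $x_i$, then $\xi'$ replaces either $x_i$ or a smaller entry absent from $\xi$.
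\end{proof}

\subsection{Coupling with Hammersley's process}

A {\it profile with $j$ particles} is a nondecreasing right-continuous function $H:\mathbb R\to\mathbb Z$ with $H(x+R)=H(x)+j$. Its jumps are viewed as particles on the circle $\mathbb R/R\mathbb Z$. A point $y$ of the circle acts by
\begin{equation}\label{ham}
H^y(x):=\max\{H(x),H(y')+1\},\qquad y':=\max\big((y+R\mathbb Z)\cap(-\infty,x]\big).
\end{equation}
Thus the next particle to the right of $y$ moves to $y$. The map is monotone in $H$ and commutes with adding constants. Driving it by a unit-rate Poisson process on the cylinder $\mathbb R_+\times\mathbb R/R\mathbb Z$ gives {\it Hammersley's process}. Independent uniform positions of the particles are invariant \cite{AD}. Indeed, a configuration is left at rate $R$, and it is entered from the configurations in which one particle is displaced into the gap on its right, a set of total length $R$.

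Under any list strategy, reduce modulo $R$ all atoms that fall in the current window. The window is predictable, so the resulting point process on the cylinder has Lebesgue compensator and is therefore Poisson. We call it the {\it wrapped} process. For $j\in\{k-1,k\}$ let $h^{[j]}_\xi$ be the profile with $j$ particles that agrees with $h_\xi$ on the window.

\begin{lemma}\label{couple}
{\rm (i)} Under the stationary strategy, both $h^{[k]}_{\xi(t)}$ and $h^{[k-1]}_{\xi(t)}$ are Hammersley processes driven by the wrapped process.

{\rm (ii)} Under any list strategy $h_{\xi(t)}\le H_t$, where $H$ is the Hammersley process driven by the wrapped process and started from $h^{[k]}_{\xi(0)}$.
\end{lemma}
\begin{proof}
(i) Marks outside the window affect neither profile. Let $y$ be in the window and $i=h_\xi(y)$. The map (\ref{ham}) raises the profile to at least $i+1$ on $[y,x_0+R)$, as does the passage to $\xi^y$. It also raises it to at least $i+1-j$ on $[x_0,y)$. This has no effect unless $y$ is appended and $j=k-1$, when it adds $1$ between $x_0$ and the new anchor $x_0'$. Hence after appending, for both values of $j$, the profile equals $\ell+k$ on $[x_0+R,x_0'+R)$, as does $h_{\xi^y}$.

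(ii) The inequality holds initially and is preserved by marks in the window. For a mark $y\ge x_0+R$ we have $H(y)\ge H(x_0)+k\ge\ell+k\ge h_{\xi^y}(y)$, so accepting $y$ cannot violate it.
\end{proof}

\section{Martingales}

\subsection{The principal term}

Let $N_j$ be the profile with $j$ independent uniform particles and $N_j(0)=0$. Define
$$U_R(\xi):=\E\max_x\{h_\xi(x)-N_k(x)\},\qquad B_R(\xi):=\E\,b,$$
where $b$ is the leftmost maximiser of $h_\xi-N_{k-1}$. Both maxima are attained in the window, so $B_R(\xi)\in[x_0,x_0+R]$. With the same definition of $U_R$ for profiles, $U_R(\xi)=U_R(h_\xi^{[k]})$. For the empty list $U_R=0$. Put $G_R(\xi,y):=U_R(\xi^y)-U_R(\xi)$ for $y>x_0$.

\begin{lemma}\label{hjb}
For every state $\xi$ the following hold.

{\rm (i)} $G_R\ge0$ in the window, $G_R=0$ at $y=x_0+R$, and $G_R\le0$ beyond, with equality for replacements. Moreover, $\int_{x_0}^{x_0+R}G_R(\xi,y)\,\dd y=R/(k+1)$.

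{\rm (ii)} $\partial_RU_R=kR^{-2}B_R$.

{\rm (iii)} $\int_{x_0}^{x_0+R}\{B_R(\xi^y)-B_R(\xi)\}\,\dd y=R^2/(k(k+1))$.

{\rm (iv)} If $\xi\preceq\xi'$ then $B_R(\xi)\le B_R(\xi')$.
\end{lemma}
\begin{proof}
(i) For profiles $H,N$ with $k$ particles,
\begin{equation}\label{dual}
\max(H^y-N)=\max\{\max(H-N),\ H(y)+1-N(y)\}.
\end{equation}
So for $y$ in the window
\begin{equation}\label{G}
G_R(\xi,y)=\prob\big(y\text{ maximises }h^{[k]}_\xi-N_k\big).
\end{equation}
Take $y$ uniform in the window and add it to $N_k$ as a further particle. The event in (\ref{G}) says that $y$ is the place where $h_\xi-N_{k+1}$, restricted to the window, leaves its maximum for the last time. This function ends lower than it starts, so exactly one of the $k+1$ particles has this property. By exchangeability the probability is $1/(k+1)$.

A replacement at $y\ge x_0+R$ changes nothing in the window. Appending such a $y$ exchanges the term $\ell-N_k(x_0)$ in the maximum for $\ell+k-N_k(y)$. The new term is no larger, and the two are equal when $y=x_0+R$.

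(ii) Let $\phi(v_1,\dots,v_j):=\max_x\{h_\xi(x)-\#\{i:v_i\le x\}\}$. Then
$$U_R=-kx_0/R+R^{-k}\int_{[x_0,x_0+R]^k}\phi(v_1,\dots,v_k)\,\dd v.$$
Hence, with $v_i$ uniform in the window,
$$\partial_RU_R=\frac{kx_0}{R^2}+\frac kR\,\E\{\phi(v_1,\dots,v_{k-1},x_0+R)-\phi(v_1,\dots,v_k)\}.$$
Since $\phi(v_1,\dots,v_k)=\phi(v_1,\dots,v_{k-1})-1(v_k\le b)$, the expectation is $(B_R-x_0)/R$.

(iii) Differentiate the identity in (i) with respect to $R$. The boundary term vanishes.

(iv) Use the same $N_{k-1}$ for both states. If $b>b'$, then $h_\xi-N_{k-1}$ is strictly larger at $b$ than at $b'$. Adding the nondecreasing function $h_{\xi'}-h_\xi$ contradicts the maximality of $b'$.
\end{proof}

Thus $U_R(\xi(t))-Rt/(k+1)$ is a supermartingale under every feasible list strategy. Let $I_R(u)$ be the set of marks $y>x_{k-1}$ on which the decision at time $u$ differs from the stationary one. The {\it regret} over $[0,t]$ is
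\begin{equation}\label{regret}
{\cal R}_R:=U_R(\xi(0))+\frac{Rt}{k+1}-\E U_R(\xi(t))=\E\int_0^t\!\int_{I_R(u)}|G_R(\xi(u),y)|\,\dd y\,\dd u.
\end{equation}
Under the stationary strategy with $R=1$ we have two martingales,
\begin{align*}
M_1(t)&:=U_1(\xi(t))-U_1(\xi(0))-t/(k+1),\\
M_2(t)&:=kB_1(\xi(t))-kB_1(\xi(0))-t/(k+1).
\end{align*}

Scale the rectangle so that $T=k(k+1)A$. Then $kA+T/(k+1)=c_k\sqrt\nu$. Lemmas \ref{list} and \ref{couple} give $L\le H_T(A)\le U_1(H_T)+kA$. So for {\it every} strategy of depth $k$ there is a zero-mean variable $M$ with
\begin{equation}\label{path}
L\le c_k\sqrt\nu+M\quad\text{a.s.},\qquad M\stackrel{d}{=}M_1(T),
\end{equation}
where the stationary strategy starts from the empty list.

\subsection{The covariance matrix}\label{cov}

Call $z=(x_i-x_0)_{1\le i<k}$ the {\it shape} of the state.

\begin{lemma}\label{sigma}
Under the stationary strategy with $R=1$ the shape has an invariant law $\pi$. When it starts from $\pi$, we have $\E M_i(t)M_j(t)=\sigma_{ij}t$, where
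$$\sigma_{11}=\frac{w_k}{k+1},\qquad\sigma_{12}=\frac{w_k}{2(k+1)},\qquad\sigma_{22}=\frac{w_k}2.$$
\end{lemma}
\begin{proof}
For $k=1$ the jumps of $(M_1,M_2)$ are $(1-u,u)$ with $u$ uniform, and the claim is immediate. Let $r:=k-1\ge1$.

{\it The invariant law.} Let $Q_z:=\{0<v_1<\dots<v_r<1:\ v_j>z_j\text{ for all }j\}$, and put $v_0=0$, $v_{r+1}=z_{r+1}=1$. We check that the volume $|Q_z|$ is an invariant density. The shape $z$ is left at rate $1$. It is entered by a replacement from the shapes with $j$th coordinate in $(z_j,z_{j+1})$, which contribute $\int_{Q_z}(v_j\wedge z_{j+1}-z_j)\,\dd v$. It is entered by appending from $(u,u+z_1,\dots,u+z_{r-1})$, $0<u<1-z_r$. Shifting by $u$ and putting $v_r=1-u$, we see that these shapes contribute $\int_{Q_z}v_1\,\dd v$. Now
$$\sum_{j=1}^r(v_j\wedge z_{j+1}-z_j)=\sum_{j=1}^r(v_j-v_{j-1}\vee z_j).$$
Given the other coordinates, $v_j$ ranges over $(v_{j-1}\vee z_j,v_{j+1})$. So the $j$th term on the right has the same integral as $v_{j+1}-v_j$, and the total inflow telescopes to $|Q_z|$.

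Now let $R$ vary. Let $g_1,\dots,g_k$ be the gaps into which $z$ cuts $[0,R]$, and let $P(g)$ be $r!\,|Q_z|$ with $R$ in place of $1$. This is the volume of those $r$-tuples of points on the circle that are strictly outnumbered by the particles at every stage of a tour starting with the anchor. The derivative $\partial_kP$ in $g_k$ is $r$ times the same volume for $(r-1)$-tuples. By the cycle lemma \cite{DM}, with $k$ particles and $j<k$ points, exactly $k-j$ particles start such a tour. Summing over the cyclic shifts of $g$, we get
\begin{equation}\label{cyc}
\textstyle\sum_{\rm cyc}P=R^r,\qquad\sum_{\rm cyc}\partial_kP=2rR^{r-1}.
\end{equation}
In particular, $\pi$ has density $kP$ relative to the uniform law of the gaps, and the two laws agree on cyclically symmetric functions.

{\it The entry $\sigma_{11}$.} By (\ref{G}), the function $\Gamma(g):=\int_{x_0}^{x_0+R}G_R^2\,\dd y$ is cyclically symmetric, smooth and homogeneous of degree one. Hence
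$$\sigma_{11}=\pi(\Gamma)=\prob(N\le N'\text{ and }N\le N''\text{ on }[0,1]),$$
where $N,N',N''$ are independent copies of $N_k$. Read from right to left, the three samples form a uniformly random word with $k$ copies of each of three letters. The event says that in no prefix is the first letter outnumbered by either of the other two. Kreweras \cite{K} (see also \cite{BM}) proved that there are $\frac{4^k}{(k+1)(2k+1)}\binom{3k}{k}$ such words. Dividing by $(3k)!/k!^3$ gives $w_k/(k+1)$.

{\it The entry $\sigma_{12}$.} Increasing $R$ with the state fixed increases only $g_k$. So $2\sigma_{12}=\pi(\partial_k\Gamma)$ by Lemma \ref{hjb}(i),(ii). Let the $g_i$ be independent standard exponential variables, so that their sum $R$ is independent of $g/R$. Integrate by parts in $g_k$, noting that $P=0$ at $g_k=0$, and use (\ref{cyc}):
\begin{align*}
2\sigma_{12}\,\E R^r&=k\,\E[P\,\partial_k\Gamma]=k\,\E[(P-\partial_kP)\Gamma]\\
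&=\E[(R^r-2rR^{r-1})\Gamma]=\sigma_{11}(\E R^{r+1}-2r\,\E R^r).
\end{align*}
Since $\E R^{r+1}=(2r+1)\E R^r$, we get $2\sigma_{12}=\sigma_{11}$.

{\it The entry $\sigma_{22}$.} Fix $k$ and let $t\to\infty$, ignoring deterministic and bounded terms. Then $M_1$ equals $\ell-kx_0$, which equals $h_\xi^{[k]}(0)$. So the height $H_t(0)$ of Hammersley's process with $k$ particles has variance asymptotic to $tw_k/(k+1)$. By monotonicity of (\ref{ham}) this holds for any initial profile. Likewise $M_1+M_2/k$ equals $\ell-(k-1)x_0$, which equals $h_\xi^{[k-1]}(0)$. By Lemma \ref{couple}(i),
$$\sigma_{11}+2\sigma_{12}/k+\sigma_{22}/k^2=w_{k-1}/k.$$
Therefore $\sigma_{22}=k(w_{k-1}-w_k)=w_k/2$.
\end{proof}

\subsection{Uniform estimates}

Put $\boldsymbol M:=(M_1/\sqrt k,\,M_2/k)$. By Lemma \ref{sigma}, both components acquire variance of order one in time $k^{5/2}$. Note that the stationary strategy is determined by its initial state and its wrapped process.

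\begin{lemma}\label{unif}
{\rm (i)} For stationary strategies with arbitrary initial states and the same wrapped process, $\|\boldsymbol M(t)-\boldsymbol M'(t)\|_2\le C$ for all $t$.

{\rm (ii)} For any initial state and $t=mk^{5/2}$ with $m\ge1$,
$$\prob\Big(\sup_{u\le t}|\boldsymbol M(u)|>x\sqrt m\Big)\le Ce^{-x/C}.$$
\end{lemma}
\begin{proof}
(i) Consider $M_2$ first. After integer shifts, both anchors start in $[0,1)$. Entries beyond the window may be moved to $x_0+1$ without affecting the evolution inside it. Then $\xi-2\preceq\xi'\preceq\xi+2$, where the shift applies to all entries. For each wrapped atom $y$, offer the marks $y+\mathbb Z$ in decreasing order to the three states. Each state reacts only to the copy in its own window. By Lemma \ref{order} the relations persist, so $|x_0(t)-x_0'(t)|\le2$ and $|M_2-M_2'|\le Ck$.

For $M_1$, let $N_y$ be obtained from $N$ by moving the nearest particle on the left of $y$ to $y$, which lowers the profile in between. Unless $y$ is a particle, the right side of (\ref{dual}) also equals $\max(H-N_y)$. Iterating,
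$$\max(H_t-N_k)=\max(H_0-N^*),$$
where $N^*$ results from applying the wrapped atoms to $N_k$ in reverse order. This is a mirror image of Hammersley's process, so $N^*-N^*(0)$ is distributed as $N_k$.

Let $\omega(N):=\sup_x|N(x)-N(0)-kx|$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $\|\omega(N_k)\|_2\le C\sqrt k$. For any $N$, the quantity $\max(H_0-N)$ is within $\omega(N)$ of $\sup_x(H_0(x)-kx)-N(0)$. Consequently
$$U_1(H_t)-U_1(H_0)=-\E\{N^*(0)\mid\text{wrapped process}\}$$
up to an error of $L^2$ norm at most $C\sqrt k$. The right side does not depend on the initial state.

(ii) By (i) and Lemma \ref{sigma}, $\|\boldsymbol M(t)\|_2\le C\sqrt m$ for every initial state. By Doob's inequality, the supremum exceeds $2C\sqrt m$ with probability at most $1/4$. The jumps of $\boldsymbol M$ are bounded, so the strong Markov property gives a geometric tail.
\end{proof}

\subsection{Stability}

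The next inequality shows that a strategy with small regret cannot suppress the fluctuations of the anchor.

\begin{lemma}\label{stab}
Let $t=mk^{5/2}$ with $m\ge2$, and let a feasible list strategy have regret ${\cal R}_1$ over $[0,t]$. Then there is $\rho$ with $|\rho-1|\le2/(m\sqrt k)$ such that, for every $1$-Lipschitz $f$,
$$|\E f(x_0(t))-\E f(x_0^\rho(t))|\le C+m{\cal R}_1/\sqrt k.$$
Here $x_0^\rho$ is the anchor under the stationary strategy with window length $\rho$ and the same initial state.
\end{lemma}
\begin{proof}
Let $\psi(u,\xi)$ be the mean of $f(B_\rho(\xi(t)))$ under the stationary strategy started from $\xi$ at time $u$. For $y>x_{k-1}$, run this strategy from $\xi$ and from $\xi^y$ with the same marks. By Lemmas \ref{order} and \ref{hjb}(iii),(iv), the difference of the two values of $B_\rho$ is a nonnegative martingale. Hence
$$|\psi(u,\xi^y)-\psi(u,\xi)|\le B_\rho(\xi^y)-B_\rho(\xi).$$
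Dynkin's formula for $\psi$ along the given strategy yields
$$|\E\psi(t,\xi(t))-\psi(0,\xi(0))|\le e_\rho:=\E\int_0^t\!\int_{I_\rho(u)}\{B_\rho(\xi(u)^y)-B_\rho(\xi(u))\}\,\dd y\,\dd u.$$

We average over $\lambda=k/\rho\in[k-\delta,k+\delta]$, where $\delta:=\sqrt k/m$. By Lemma \ref{hjb}(ii), the integrand of $e_\rho$ is $-\partial_\lambda G_{k/\lambda}$. For a given state and mark $y$, we have $y\in I_{k/\lambda}$ exactly when $\lambda$ lies on one particular side of $k/(y-x_0)$, and $G_{k/\lambda}$ vanishes at that point. Integrating in $\lambda$ and comparing with (\ref{regret}),
$$\int_{k-\delta}^{k+\delta}e_{k/\lambda}\,\dd\lambda\le{\cal R}_{k/(k-\delta)}+{\cal R}_{k/(k+\delta)}.$$
Since $-\partial_\lambda U_{k/\lambda}\in[x_0,x_0+2]$, the second difference of $U_{k/\lambda}$ with step $\delta$ is at most $2\delta$ in modulus. That of $kt/((k+1)\lambda)$ is at most $3t\delta^2/k^3=3\delta$. So the right side is at most $2{\cal R}_1+7\delta$, and $e_\rho\le{\cal R}_1/\delta+4$ for some $\rho$. Finally, $0\le B_\rho-x_0\le2$.
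\end{proof}

\section{The logarithmic term}

For a state $\xi$ with time $s$ remaining, put $a:=A-x_0$ and $n:=\sqrt{sa/k^3}$. Define $V_R$ and $\theta_R$ by
$$V_R:=U_R(\xi)+\frac{kA}R+\frac{Rs}{k+1}=\ell+\theta_R(\xi)+\frac{ka}R+\frac{Rs}{k+1}.$$
By the supermartingale property, $V_R$ bounds the expected output from this state. We have $0\le\theta_R<k$, and $0\le R\,\partial_R\theta_R\le k$ by Lemma \ref{hjb}(ii). For the {\it balanced} window $R=\sqrt{k(k+1)a/s}$, set
$$\Phi:=V_R=\ell+\theta_R+c_k\sqrt{sa},\qquad\Psi:=\Phi-2d_k\log_+n.$$
Initially $\Psi=c_k\sqrt\nu-d_k\log_+(\nu/k^3)$.

Fix a large absolute constant $n_0$ and cut time into {\it blocks}. As long as $n\ge n_0$, the next block lasts $\varepsilon s$, where $\varepsilon:=n^{-2/5}$. Primes will denote values at the end of the block. We allow each block an error of order
$${\cal E}:=\sqrt k\,\varepsilon\,n^{-1/4}.$$
Since $a'\le a$, we have $n'\le n\sqrt{1-\varepsilon}$, and so $(n')^{-1/4}-n^{-1/4}\ge\varepsilon n^{-1/4}/8$. Thus the number of blocks has a deterministic bound, and on every path
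\begin{equation}\label{sum}
\textstyle\sum_{\rm blocks}{\cal E}\le C\sqrt k.
\end{equation}

Consider one block, conditionally on its past, and rescale so that the balanced window is $1$. Then $s=k(k+1)a$ and $a\asymp n\sqrt k$. The block lasts $t=mk^{5/2}$ with $m\asymp n^{3/5}$, and $k/a\asymp\sqrt k\,\varepsilon/m$. Write the advance of the anchor as $\varepsilon a+D$, and put $\eta:=D/((1-\varepsilon)a)$. The next balanced window is $R'=\sqrt{1-\eta}$, and $n'=n(1-\varepsilon)R'$. Substitution gives
\begin{equation}\label{step}
\begin{split}
\Psi'-\Psi={}&(V_1'-V_1)-(1-\varepsilon)ka(1-R')^2\\
&+\{\theta_{R'}(\xi')-\theta_1(\xi')\}+2d_k(\log n-\log_+n').
\end{split}
\end{equation}
Under the stationary strategy, $V_1'-V_1=M_1(t)$ and $D=M_2(t)/k+O(1)$. By Lemmas \ref{sigma} and \ref{unif},
\begin{equation}\label{D}
\E D^2=v+O(\sqrt m),\qquad\prob(|D|>x\sqrt m)\le Ce^{-x/C},
\end{equation}
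where $v:=\sigma_{22}t/k^2\asymp m$. The constant $d_k$ is chosen so that
\begin{equation}\label{match}
kv/(4a)=2d_k\varepsilon.
\end{equation}

\subsection{Lower bound}\label{lower}

We define a feasible strategy $S_k$ recursively, letting $S_0$ select nothing. In each block, use the stationary strategy with the window balanced at the start of the block, rejecting marks above $A$. If $|\eta|>1/2$, call the block {\it bad} and stop selecting. Otherwise continue until $n<n_0$. Then keep only a candidate that maximises $i-k(x_i-x_0)/R$, with $R$ balanced, and extend it by applying $S_{\lfloor k/2\rfloor}$ to the remaining rectangle.

Let $f_k(\nu)$ be the mean output of $S_k$, and put
$$\Delta_k:=\sup_{\nu<n_0^2k^3}\{2\sqrt\nu-f_{\lfloor k/2\rfloor}(\nu)\}.$$

The ceiling $A$ matters only after the anchor has passed $A-1$, and then the block is bad with or without the ceiling. So (\ref{D}) applies, and a block is bad with probability at most $C\exp(-\sqrt{nk}/C)$. On that event redefine $\Psi'$ as the output, which is at least $\ell\ge\Psi-Cka$. On the complement, (\ref{step}) becomes
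$$\Psi'-\Psi=M_1(t)-\frac{kD^2}{4a}\{1+O(\varepsilon+|\eta|)\}+2d_k\varepsilon+O(k|\eta|+\sqrt k\,\varepsilon^2).$$
All terms have second moments polynomial in $nk$, so the bad event is negligible by the Cauchy--Schwarz inequality. By (\ref{D}) and (\ref{match}),
\begin{equation}\label{sub}
\E\Psi'-\Psi\ge-C\sqrt k\,\varepsilon\,(m^{-1/2}+\varepsilon)\ge-C{\cal E}.
\end{equation}

If the last block is good, it ends with $1\le n<n_0$. Let $x_i=x_0+z$ be the entry kept. Then $z\le R\wedge a$ and $\theta_R\le i-kz/R+\E\,\omega(N_k)$, with $\omega$ taken on the unit circle. Using $\sqrt{1-x}\ge1-x/2-x^2/2$ on $[0,1]$,
$$\ell+i+c_k\sqrt{s(a-z)}\ge\Phi-C\sqrt k-\sqrt{sa}\,R^2/a^2\ge\Psi-C\sqrt k.$$
Together with (\ref{sum}) and (\ref{sub}), this gives for all $\nu$
\begin{equation}\label{low}
f_k(\nu)\ge c_k\sqrt\nu-d_k\log_+(\nu/k^3)-C\sqrt k-\Delta_k.
\end{equation}
Apply (\ref{low}) at depth $j=\lfloor k/2\rfloor\ge1$ and use $2-c_j\le1/j$. This yields $\Delta_k\le\Delta_j+C\sqrt k$. Since $\Delta_1\le2n_0$, we conclude that $\Delta_k\le C\sqrt k$.

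\subsection{Upper bound}

Take any feasible list strategy. Since $R'\le(1-\varepsilon)^{-1/2}$,
$$(1-\varepsilon)ka(1-R')^2=\frac{(1-\varepsilon)ka\,\eta^2}{(1+R')^2}\ge\frac{kD^2}{4a}.$$
Also $\theta_{R'}-\theta_1\le k|\eta|$. Treating $\eta\le1/2$ and $\eta>1/2$ separately, we find $\log n-\log_+n'\le\varepsilon+\varepsilon^2+2|\eta|\log n$. Hence (\ref{step}) gives
\begin{equation}\label{up1}
\E\Psi'-\Psi\le-{\cal R}_1+2d_k\varepsilon-\frac k{4a}\,\E f(D)+C{\cal E},
\end{equation}
where
$$f(x):=\min\{x^2-C_1|x|\log n,\ K^2\},\qquad K:=C_2\sqrt m\log n,$$
with absolute constants $C_1\le C_2$. The function $f$ is $3K$-Lipschitz.

Let $\rho$ be given by Lemma \ref{stab}, and let $D^\rho$ be the value of $D$ under the stationary strategy with window $\rho$. By scaling, $D^\rho$ is distributed as $\rho M_2(\rho t)/k+(\rho^2-1)\varepsilon a+O(1)$. The middle term is $O(1)$ because $\varepsilon a\le m\sqrt k$. So $D^\rho$ satisfies (\ref{D}), and $\E f(D^\rho)\ge v-CK$ once $C_2$ is large enough. Lemma \ref{stab} now yields
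$$\E f(D)\ge v-CK-3Km{\cal R}_1/\sqrt k.$$

Substitute this in (\ref{up1}). The main terms cancel by (\ref{match}), and $kK/a\le C{\cal E}$. The coefficient of ${\cal R}_1$ is
$$-1+O(m^{3/2}n^{-1}\log n)=-1+O(n^{-1/10}\log n),$$
which is negative for large $n_0$. Therefore $\E\Psi'-\Psi\le C{\cal E}$. After the last block, the expected output is at most $\Phi\le\Psi+2d_k\log n_0$. By (\ref{sum}) and Lemma \ref{list},
\begin{equation}\label{up}
F_k(\nu)\le c_k\sqrt\nu-d_k\log_+(\nu/k^3)+C\sqrt k.
\end{equation}

\section{Main result}

Let $\Lambda$ be the length of a longest increasing subsequence of the sample, and let $d_W$ be the $L^1$ Wasserstein distance. Recall the constants (\ref{const}) and (\ref{var}).

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold.

{\rm (i)} For all $k\ge1$ and $\nu>0$ we have $F_k(\nu)\le c_k\sqrt\nu$ and
$$\big|F_k(\nu)-c_k\sqrt\nu+d_k\log_+(\nu/k^3)\big|\le C\sqrt k.$$
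The strategy $S_k$ is within $C\sqrt k$ of the optimum.

{\rm (ii)} If $k\le\nu^{1/3}$, then every strategy of depth $k$ satisfies
$$d_W\Big(\frac{L-c_k\sqrt\nu}{\sigma},\ {\cal N}(0,1)\Big)\le C\Big(\frac{k^3}\nu\Big)^{1/8}+\frac{F_k(\nu)-\E L}\sigma.$$
In particular, for $k=o(\nu^{1/3})$ the output of every strategy within $o(\sigma)$ of the optimum is asymptotically normal.

{\rm (iii)} Let $\nu\to\infty$ and $k/\nu^{1/3}\to\infty$. Then some strategy of depth $k$ achieves $\prob(L=\Lambda)\to1$, and $F_k(\nu)=\E\Lambda-o(\nu^{1/6})$. For every strategy within $o(\nu^{1/6})$ of the optimum, $(L-2\sqrt\nu)/\nu^{1/6}$ converges in distribution to the GUE Tracy--Widom law.
\end{thm}

\begin{proof}
Part (i) is contained in (\ref{path}), (\ref{low}) and (\ref{up}).

(ii) In the scaling of (\ref{path}) we have $T=mk^{5/2}$ with $1\le m\asymp(\nu/k^3)^{1/2}$, and $\sigma^2=\sigma_{11}T\asymp km$. The variable $c_k\sqrt\nu+M-L$ is nonnegative. By (i), its mean is at most $F_k(\nu)-\E L+C\sqrt k\log(2m)$. So it suffices to show that $M_1(T)/\sigma$ is within $Cm^{-1/4}$ of the normal law.

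Cut $[0,T]$ into $J=\lfloor\sqrt m\rfloor$ equal parts. Let $Z_i$ be the increment of $M_1$ that the wrapped atoms of the $i$th part produce from an independent initial state with anchor $0$ and shape distributed as $\pi$. The $Z_i$ are i.i.d.\ and centred, with variance $\sigma^2/J$. By Lemma \ref{unif}(ii), $\E|Z_i|^3\le C(\sigma^2/J)^{3/2}$. The $L^1$ Berry--Esseen bound puts $\sum Z_i/\sigma$ within $CJ^{-1/2}$ of the normal law.

The discrepancies between the $Z_i$ and the true increments of $M_1$ are martingale differences. By Lemma \ref{unif}(i), each has variance at most $Ck$. Hence $\|M_1(T)-\sum Z_i\|_2\le C\sqrt{kJ}\le C\sigma m^{-1/4}$.

(iii) Take $T=A=\sqrt\nu$, and let $\Lambda(t,x)$ be the maximum length of a chain of atoms in $[0,t]\times[0,x]$. We use two known offline estimates, see \cite[Section 2]{HS}.
\begin{itemize}
\item[(a)] For $tx\ge1$, $\ \prob(|\Lambda(t,x)-2\sqrt{tx}|>u(tx)^{1/6})\le Ce^{-u/C}$.
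\item[(b)] For $t\ge1$, the probability that some longest chain in $[0,t]^2$ deviates from the diagonal by more than $ut^{2/3}$ is at most $Ce^{-u/C}$.
\end{itemize}
Let $\Omega$ be the event that $|\Lambda(t,x)-2\sqrt{tx}|\le\nu^{1/4}$ throughout the square. By (a) on a grid of mesh $\nu^{-1/2}$ and monotonicity, $\prob(\Omega^c)$ decays faster than any power of $\nu$.

Use the feasible list strategy that appends a mark $y$ at time $t$ whenever this is possible and $y\le t+k/4$. We claim that on $\Omega$, for large $\nu$, its output is at least the length of any chain that lies in the strip $|x-t|\le k/4$ and has at least $2\sqrt\nu-\nu^{1/4}$ atoms.

Let $(t_j,y_j)$ be the $j$th atom of such a chain. Then $j\ge\Lambda(t_j,y_j)-2\nu^{1/4}$, since otherwise the chain could be lengthened beyond $\Lambda$. Just before $t_j$ the length of the list is at most $\Lambda(t_j,t_j+k/4)$, with arguments truncated to the square. So it exceeds $j$ by at most
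$$\Lambda(t_j,t_j+k/4)-\Lambda(t_j,t_j-k/4)+2\nu^{1/4}\le3k/4+4\nu^{1/4}\le k-2.$$
Thus entry $j$ is either open or not yet created. By induction on $j$, it exists and is at most $y_j$ after time $t_j$. This proves the claim, and (b) gives $\prob(L=\Lambda)\to1$.

Next, for an integer $J\le\nu^{1/12}$, join longest chains from $J$ equal squares along the diagonal. Apply (a) with $u=J^{1/3}$ and (b) with $u=J^{2/3}$ to each square. The claim gives
$$\prob(L<2\sqrt\nu-J\nu^{1/6})\le CJe^{-J^{1/3}/C}+\prob(\Omega^c).$$
With (a), this shows that $(\Lambda-L)/\nu^{1/6}$ is uniformly integrable, so $F_k(\nu)=\E\Lambda-o(\nu^{1/6})$. Every strategy has $L\le\Lambda$. Hence $(\Lambda-L)/\nu^{1/6}\to0$ in mean for every strategy within $o(\nu^{1/6})$ of the optimum. Finally, $(\Lambda-2\sqrt\nu)/\nu^{1/6}$ has the Tracy--Widom limit \cite{BDJ}.
\end{proof}

\section{Diffusion approximation}\label{sdiff}

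We return to the unit square with intensity $\nu$. Let $X(t)$ and $L(t)$ be the last mark and the length of the longest candidate under $S_k$. Put
$$\mu:=c_k\sqrt\nu,\qquad\gamma^2:=\frac{(k+1)w_k}\mu\asymp\sqrt{\frac k\nu},$$
$$\widetilde X(t):=\frac{X(t)-t}\gamma,\qquad\widetilde L(t):=\frac{L(t)/\mu-t}\gamma.$$

\begin{thm}\label{diff}
Let $\nu/k^3\to\infty$, with $k$ fixed or tending to infinity, and let $\beta:=\lim1/(k+1)$. For every $h\in(0,1)$, $(\widetilde X,\widetilde L)$ converges weakly in $D[0,1-h]$ to the solution, started from zero, of
$$\dd Y_1=-\frac{Y_1}{1-t}\,\dd t+\dd W_1,\qquad\dd Y_2=-\frac{Y_1}{2(1-t)}\,\dd t+\dd W_2.$$
Here $(W_1,W_2)$ is a centred Brownian motion with covariance matrix
$$\begin{pmatrix}1&(1+\beta)/2\\(1+\beta)/2&1/4+\beta\end{pmatrix}.$$
In particular, $Y_1$ is a standard Brownian bridge.
\end{thm}
\begin{proof}
Let $n=\sqrt{\nu/k^3}$, so that $k/(\mu\gamma)\asymp n^{-1/2}$. We first let $X$ denote the anchor. Stop at the first block boundary at which $t>1-h$ or $|\widetilde X|>K$. In this proof constants may depend on $h$ and $K$. Before stopping there are $O(n^{2/5})$ blocks, each of duration $\asymp n^{-2/5}$. With probability tending to one none is bad, so we may ignore the ceiling and the termination rule.

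For a block starting at time $t$, let
$$q:=\frac{1-X(t)}{1-t}=1-\frac{\gamma\widetilde X(t)}{1-t},\qquad\text{so that}\quad\sqrt q=1-\frac{\gamma\widetilde X(t)}{2(1-t)}+O(\gamma^2).$$
The window is $2k\sqrt q/\mu$. In the scaling with unit window, a time $u$ within the block becomes $u'=(k+1)\mu\sqrt q\,u/2$. Since $B_1=x_0+O(1)$ and $U_1+kB_1=\ell+O(k)$,
\begin{align*}
X(t+u)-X(t)&=qu+2\sqrt q\,\{M_2(u')+O(k)\}/\mu,\\
\{L(t+u)-L(t)\}/\mu&=\sqrt q\,u+\{M_1(u')+M_2(u')+O(k)\}/\mu.
\end{align*}
After division by $\gamma$, the remainders of all blocks add up to $O(n^{-1/10})$. So, up to a uniformly vanishing error, $(\widetilde X,\widetilde L)$ is the Euler scheme for the stated equations, driven by the concatenation of the martingales $(2\sqrt q\,M_2,\ M_1+M_2)/(\mu\gamma)$.

By Lemmas \ref{sigma} and \ref{unif}(i), the conditional covariance of this martingale over a block of duration $u$ is $u$ times the stated matrix, plus $o(u)$. By Lemma \ref{unif}(ii), its oscillation over the block has fourth moment $O(u^2)$. The martingale functional central limit theorem gives convergence to $(W_1,W_2)$, and Gr\"onwall's inequality gives convergence of the scheme.

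The last entry exceeds the anchor by at most the largest window used, which is $O(k/\mu)=o(\gamma)$. Letting $K\to\infty$ completes the proof.
\end{proof}

For $k=1$ this is, up to normalisation, the diffusion of \cite{GS2}, where convergence is proved on the closed interval and also for the exactly optimal strategy. We have not proved these two refinements for $k\ge2$.

\end{document}
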